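\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Px}{\mathbb P_x}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}

\title{Transportation inequalities for fractional stochastic differential equations from the covariance of the increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saussereau's $T_1$ and $T_2$ inequalities, in the uniform and $L^2$ metrics, for equations driven by a fractional Brownian motion with $H>1/2$. The covariance matrix of the increments has nonnegative entries and telescoping row sums. This makes the polygonal approximation of the equation a Lipschitz function of a standard Gaussian vector, uniformly in the mesh. The proof needs no Girsanov transform, fractional calculus or Cameron--Martin space. It gives smaller constants under a weaker assumption on the drift.
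\end{abstract}

\section{Introduction}

Fix $T>0$ and $1/2<H<1$. Let $B^H$ be a fractional Brownian motion (fBm) in $\R^m$: its coordinates are independent centered Gaussian processes with covariance
\[
R(s,t)=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr),
\]
and its paths are H\"older continuous of every order below $H$. We study the law $\Px$, on $\cC=C([0,T];\R^d)$, of the solution of
\begin{equation}\label{add}
X_t=x+\int_0^t b(X_s)\dd s+\int_0^t\sigma(s)\dd B^H_s,
\end{equation}
and, when $d=m=1$, of the solution of
\begin{equation}\label{mult}
X_t=x+\int_0^t b(X_s)\dd s+\int_0^t\sigma(X_s)\dd B^H_s .
\end{equation}
The integrals against $B^H$ are pathwise Young integrals \cite{Young}.

For probability measures $\mu,\nu$ on a space with metric $\rho$, let $W_p(\mu,\nu)^p$ be the infimum of $\int\rho^p\dd\pi$ over all couplings $\pi$. Let $\mathbf H(\nu|\mu)=\int\log(\mathrm d\nu/\mathrm d\mu)\dd\nu$ if $\nu\ll\mu$, and $\mathbf H(\nu|\mu)=\infty$ otherwise. The notation $\mu\in T_p(C)$ means that
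\[
W_p(\mu,\nu)^2\le 2C\,\mathbf H(\nu|\mu)\qquad\text{for all }\nu .
\]
Since $W_1\le W_2$, the property $T_2(C)$ implies $T_1(C)$.

Talagrand \cite{Tal} proved $T_2(1)$ for the standard Gaussian measure, and Feyel and \"Ust\"unel \cite{FU} extended this to Wiener spaces. Djellout, Guillin and Wu \cite{DGW} treated Brownian diffusions. They also showed that $T_p$ inequalities pass to Lipschitz images and to weak limits.

The inequalities for \eqref{add} and \eqref{mult} are due to Saussereau \cite{Sau}. His central result, Theorem~3, is a $T_2$ inequality for \eqref{add} whose constants are precise enough to give concentration in large time. He writes $B^H$ as a Volterra integral of a Brownian motion, represents the entropy as the energy of a Girsanov drift, and estimates the effect of that drift with the operators attached to the Volterra kernel. His $T_1$ inequalities have a separate proof, based on fractional derivatives and the Garsia--Rodemich--Rumsey inequality.

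The work closest in method to this note is that of Riedel \cite{Rie}, who avoids Girsanov's theorem. He derives Talagrand's inequality for the Cameron--Martin cost from the finite-dimensional case, and then pushes it through the solution map. This covers very general Gaussian noises. For a Lipschitz drift, however, his constant grows exponentially in $T$, and Varvenne \cite{Var} notes that his results do not give large-time concentration. She obtains such concentration for every $H$, as a $T_1$ inequality in the $L^1$ metric, from a martingale decomposition. Bayraktar and Lim \cite{BL} recently proved adapted transport inequalities for scalar fractional equations, again by passing to an underlying Brownian motion. Lipschitz images are also used in \cite{BT}, and finite-dimensional approximations of path spaces in \cite{FWW}.

We keep the Lipschitz-image principle of \cite{DGW,Rie}, but apply it to the polygonal (Wong--Zakai \cite{WZ}) approximation of the equation and take the limit last. The equation is then an ordinary one, and the only quantitative fact needed about the fBm is a row sum of a covariance matrix. One argument gives both metrics, small and large time, and $T_1$ together with $T_2$. No transportation inequality is assumed. Beyond basic analysis, we quote only Young's estimate for his integral, the Pr\'ekopa--Leindler inequality and Kantorovich duality.

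Section~\ref{main} states the results. Together with Section~\ref{asym}, it deduces the four theorems of \cite{Sau}. Theorems~2 and~3 of that paper follow as printed. Theorem~1 has a missing square, and Theorem~4 is false as printed in the dissipative case; we prove both with the necessary corrections. The proof itself occupies Sections~\ref{det} and~\ref{proofs} and the Appendix. Section~\ref{best} is a supplement that finds the best constant for the uniform metric.

\section{Main results}\label{main}

We use the metrics
\[
d_\infty(y,z)=\sup_{t\le T}|y_t-z_t|,\qquad
d_2(y,z)=\Bigl(\int_0^T|y_t-z_t|^2\dd t\Bigr)^{1/2},
\]
which generate the same Borel sets of $\cC$. We put
\[
\kappa=2HT^{2H-1},\qquad I(\lambda)=\int_0^Te^{\lambda s}\dd s .
\]
The coefficients of \eqref{add} are subject to the following conditions.
\begin{itemize}
\item[(H1)] The function $\sigma:[0,T]\to\R^{d\times m}$ is H\"older continuous of some order $\beta>1-H$. The supremum of its operator norm is denoted by $\|\sigma\|_\infty$.
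\item[(H2)] The function $b$ is continuous and, for some $\lambda\in\R$,
\[
\langle y-z,\,b(y)-b(z)\rangle\le\lambda|y-z|^2\qquad(y,z\in\R^d).
\]
\end{itemize}

\begin{theorem}\label{thm1}
Assume \textup{(H1)} and \textup{(H2)}, and let $X$ be a continuous solution of \eqref{add}. Then $\Px\in T_2(C)$, where
\begin{itemize}
\item[\textup{(a)}] $C=\kappa\,\|\sigma\|_\infty^2\,I(2\lambda)$ for the metric $d_\infty$;
\item[\textup{(b)}] $C=\kappa\,\|\sigma\|_\infty^2\,I(\lambda)^2$ for the metric $d_2$.
\end{itemize}
\end{theorem}

This contains Theorem~3 of \cite{Sau}. There $b$ is also assumed Lipschitz, so that $X$ exists by Picard iteration. For $\lambda\ne0$ and $q=e^{\lambda T}$, the two results give the following values of $C/(\kappa\|\sigma\|_\infty^2)$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\text{Theorem~\ref{thm1}}&\text{\cite{Sau}},\ \lambda<0&\text{\cite{Sau}},\ \lambda>0\\ \hline
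d_\infty&|q^2-1|/(2|\lambda|)&1/|\lambda|&q^3/\lambda\\
d_2&(q-1)^2/\lambda^2&(1-q)/\lambda^2&(q^3-1)/(3\lambda^2)
\end{array}
\end{equation}
Ours is the smaller in each case. For the last entry, use $q^3-1=(q-1)^3+3(q-1)^2+3(q-1)$.

We turn to \eqref{mult}. A solution is a continuous process satisfying the equation for which $\sigma(X)$ is H\"older continuous of some order above $1-H$, so that the Young integral is defined. We assume the following.
\begin{itemize}
\item[(H3)] The functions $b,\sigma:\R\to\R$ are continuous and $0<\sigma_1\le\sigma\le\sigma_2$. With $F(y)=\int_0^y\mathrm dz/\sigma(z)$, the function $\tilde b=(b/\sigma)\circ F^{-1}$ satisfies (H2) with constant $\lambda$.
\end{itemize}

\begin{theorem}\label{thm2}
Under \textup{(H3)}, the law of a solution of \eqref{mult} satisfies both conclusions of Theorem~\ref{thm1}, with $\sigma_2$ in place of $\|\sigma\|_\infty$.
\end{theorem}

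In Theorem~4 of \cite{Sau}, the coefficients are differentiable and $b'\sigma-\sigma'b\le B$. Since $\tilde b'\circ F=(b'\sigma-\sigma'b)/\sigma$, condition (H3) holds with
\[
\lambda=B/\sigma_1\quad\text{if }B\ge0,\qquad\qquad \lambda=B/\sigma_2\quad\text{if }B<0 .
\]
The constants printed in that theorem are those of the last two columns of \eqref{table}, with $\|\sigma\|_\infty=\sigma_2$ and $\lambda=B/\sigma_1$. We therefore obtain it as printed for $B>0$, and with $\sigma_1$ replaced by $\sigma_2$ for $B<0$.

\begin{remark}
For $B<0$ the printed constants cannot hold. Take $b(y)=-y$ and $\sigma\equiv1$. The hypotheses are satisfied with $B=-1$, $\sigma_2=1$ and any $\sigma_1\in(0,1)$. Both printed constants tend to $0$ with $\sigma_1$, but only a Dirac mass satisfies $T_2(0)$.
\end{remark}

\section{Consequences in small and large time}\label{asym}

\subsection*{Small time}

An $L$-Lipschitz drift satisfies (H2) with $\lambda=L$, and $I(2L)\le eT$ when $2LT\le1$. For such $T$, Theorem~\ref{thm1}(a) gives $T_2(C)$, and hence $T_1(C)$, for the metric $d_\infty$ with
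\[
C=2e\,\|\sigma\|_\infty^2\,T^{2H}.
\]
This is Theorem~1 of \cite{Sau}, with the supremum norm of $\sigma$ in place of its larger H\"older norm. The norm is printed there without the square. Scaling $\sigma$ with $b=0$ shows that the square is needed if the numerical factor is not to depend on $\sigma$.

In Theorem~2 of \cite{Sau}, which concerns \eqref{mult}, the drift is bounded, $\sigma_1\le\sigma\le\sigma_2$, and $b,\sigma$ have Lipschitz constants $L_b,L_\sigma$. Since $F^{-1}$ is $\sigma_2$-Lipschitz, $\tilde b$ is Lipschitz with constant
\[
L=\sigma_2\bigl(L_b\sigma_2+L_\sigma\|b\|_\infty\bigr)/\sigma_1^2 .
\]
The horizon in that theorem satisfies $2LT\le1$. It thus follows from Theorem~\ref{thm2}, with $C=2e\,\sigma_2^2T^{2H}$.

\subsection*{Large time}

By \cite{BG}, if $\Px\in T_1(C)$ and $f:\cC\to\R$ is $1$-Lipschitz, then
\begin{equation}\label{tail}
\mathbb P\bigl(f(X)-\E f(X)>r\bigr)\le e^{-r^2/(2C)}\qquad(r>0).
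\end{equation}
If $V:\R^d\to\R$ is $1$-Lipschitz, its time average is $T^{-1/2}$-Lipschitz for $d_2$. For $\lambda<0$, Theorem~\ref{thm1}(b) therefore yields
\[
\mathbb P\Bigl(\frac1T\int_0^T\bigl[V(X_t)-\E V(X_t)\bigr]\dd t>r\Bigr)
\le\exp\Bigl(-\frac{r^2\lambda^2\,T^{2-2H}}{4H\|\sigma\|_\infty^2(1-e^{\lambda T})^2}\Bigr).
\]

\section{Deterministic equations and their polygonal approximation}\label{det}

Throughout this section (H1) and (H2) are in force. We recall Young's estimate \cite{Young}. If $f$ and $g$ have finite H\"older seminorms $[f]_\beta$ and $[g]_\alpha$ on $[s,t]$, and $\alpha+\beta>1$, then
\begin{equation}\label{young}
\Bigl|\int_s^tf\dd g-f_\tau(g_t-g_s)\Bigr|\le c_{\alpha,\beta}\,[f]_\beta[g]_\alpha\,(t-s)^{\alpha+\beta}
\qquad\text{for every }\tau\in[s,t].
\end{equation}
For $n\ge1$, put $\delta=T/n$, $t_k=k\delta$ and $J_k=(t_{k-1},t_k]$. We write $g^n$ for the piecewise linear interpolation of a path $g$ at the points $t_k$.

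The drift is handled by the following standard form of Gronwall's lemma.

\begin{lemma}\label{gron}
Let $y,\tilde y$ be continuous paths. Suppose that $z=y-\tilde y$ is absolutely continuous, $z_0=0$, and $\dot z=b(y)-b(\tilde y)+r$ almost everywhere. Put $\theta_s=z_s/|z_s|$, with $\theta_s=0$ if $z_s=0$. Then
\[
|z_t|\le\int_0^te^{\lambda(t-s)}\langle\theta_s,r_s\rangle\dd s\le\int_0^te^{\lambda(t-s)}|r_s|\dd s .
\]
\end{lemma}

\begin{proof}
The function $|z|$ is absolutely continuous and $|z|'=\langle\theta,\dot z\rangle$ almost everywhere. (At an interior zero of $z$ it has a minimum, so its derivative vanishes if it exists.) By (H2), $|z|'\le\lambda|z|+\langle\theta,r\rangle$. Multiply by $e^{-\lambda s}$ and integrate.
\end{proof}

\begin{proposition}\label{ode}
For every $u\in L^2(0,T;\R^m)$, the equation $\dot y=b(y)+\sigma u$, $y_0=x$, has a unique solution $S(u)\in\cC$. Moreover:
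\begin{itemize}
\item[\textup{(i)}] The map $S$ is Lipschitz, with constant $\|\sigma\|_\infty I(2\lambda)^{1/2}$ for $d_\infty$ and $\|\sigma\|_\infty I(\lambda)$ for $d_2$.
\item[\textup{(ii)}] Let $g$ be $\alpha$-H\"older with $\alpha+\beta>1$, and let $y\in\cC$ satisfy $y_t=x+\int_0^tb(y_s)\dd s+\int_0^t\sigma\dd g$. Then $S(\dot g^n)\to y$ uniformly.
\end{itemize}
\end{proposition}

\begin{proof}
Peano's theorem, applied to $y-\int_0^\cdot\sigma u$, gives local solutions. Lemma~\ref{gron} with $\tilde y\equiv x$ and $r=b(x)+\sigma u$ rules out explosion. For solutions corresponding to $u$ and $v$, the same lemma gives
\[
|S(u)_t-S(v)_t|\le\|\sigma\|_\infty\int_0^te^{\lambda(t-s)}|u_s-v_s|\dd s .
\]
This proves uniqueness. It also proves (i), by the Cauchy--Schwarz inequality for $d_\infty$ and by $\|f*h\|_{L^2}\le\|f\|_{L^1}\|h\|_{L^2}$ for $d_2$.

For (ii), put $\varepsilon^n_t=\int_0^t\sigma\dd(g^n-g)$. The path $g^n-g$ vanishes at the grid points, and its $\alpha$-H\"older seminorm on each $J_k$ is at most $2[g]_\alpha$. By \eqref{young}, each complete interval contributes $O(\delta^{\alpha+\beta})$ to $\varepsilon^n_t$, and the last, incomplete one contributes $O(\delta^\alpha)$. Hence $\varepsilon^n\to0$ uniformly.

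Now apply Lemma~\ref{gron} to the paths $S(\dot g^n)$ and $y+\varepsilon^n$. Their noise terms cancel, and the remainder is $r=b(y+\varepsilon^n)-b(y)$. It tends to $0$ uniformly, because $b$ is uniformly continuous on bounded sets.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Additive noise}

The next lemma is known: it combines Talagrand's inequality on $\R^N$ with Lemmas~2.1 and~2.2 of \cite{DGW}. The Appendix proves it in one step.

\begin{lemma}\label{gauss}
Let $\rho$ be $d_\infty$ or $d_2$. Let $G_n$ be a standard Gaussian vector in $\R^{N_n}$, and let $\Phi_n:\R^{N_n}\to\cC$ be $\sqrt C$-Lipschitz for $\rho$. If the law of $\Phi_n(G_n)$ converges weakly to $\mu$ on $(\cC,d_\infty)$, then $\mu\in T_2(C)$ for $\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $Q$ be the covariance matrix of the increments of one coordinate of $B^H$ over $J_1,\dots,J_n$. Its entries are nonnegative, since $|\cdot|^{2H}$ is convex:
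\[
Q_{kl}=\tfrac12\delta^{2H}\bigl(|k-l+1|^{2H}-2|k-l|^{2H}+|k-l-1|^{2H}\bigr)\ge0 .
\]
The increments add up to the value at time $T$, so the row sums are
\[
\sum_lQ_{kl}=R(t_k,T)-R(t_{k-1},T)=H\int_{J_k}\bigl(s^{2H-1}+(T-s)^{2H-1}\bigr)\dd s\le\kappa\delta .
\]
For $a\in(\R^m)^n$, let $A_na$ be the step function equal to $\delta^{-1}\sum_l(Q^{1/2})_{kl}\,a_l$ on $J_k$. Then
\begin{equation}\label{schur}
\|A_na\|_{L^2}^2=\frac1\delta\sum_{k,l}Q_{kl}\langle a_k,a_l\rangle
\le\frac1\delta\sum_{k,l}Q_{kl}\,\frac{|a_k|^2+|a_l|^2}2\le\kappa|a|^2 .
\end{equation}
By Proposition~\ref{ode}(i), the map $\Phi_n=S\circ A_n$ is therefore $\sqrt C$-Lipschitz, with $C$ as in (a) or (b).

If $G_n$ is standard Gaussian in $(\R^m)^n$, then $A_nG_n$ has the law of the derivative of the interpolated path $(B^H)^n$. By Proposition~\ref{ode}(ii), with $\alpha<H$ chosen so that $\alpha+\beta>1$, the law of $\Phi_n(G_n)$ converges weakly to $\Px$. Lemma~\ref{gauss} completes the proof.
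\end{proof}

Inequality \eqref{schur} is Schur's test. It is the matrix form of the bound $\E|\int_0^T\varphi\dd B^H|^2\le\kappa\|\varphi\|_{L^2}^2$, which is also one of the steps in \cite{Sau}.

\subsection{Scalar multiplicative noise}

\begin{proof}[Proof of Theorem~\ref{thm2}]
As in \cite{Sau}, we use Lamperti's transform $Y=F(X)$. Let $s<t$. By the mean value and intermediate value theorems, $Y_t-Y_s=(X_t-X_s)/\sigma(X_\tau)$ for some $\tau\in[s,t]$. Applying \eqref{young} with this $\tau$ gives
\[
Y_t-Y_s=\frac1{\sigma(X_\tau)}\int_s^tb(X_u)\dd u+B^H_t-B^H_s+o(t-s),
\]
uniformly in $s$ and $t$. So $Y-B^H$ is differentiable with continuous derivative $\tilde b(Y)$. In other words, $Y$ solves \eqref{add} with drift $\tilde b$, noise coefficient $1$ and starting point $F(x)$.

Let $\Phi_n$ be the maps constructed above for $Y$. The map $y\mapsto F^{-1}\circ y$ is $\sigma_2$-Lipschitz for both metrics and sends $Y$ to $X$. Apply Lemma~\ref{gauss} to its composition with $\Phi_n$.
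\end{proof}

\section{A remark on the best constant for the uniform metric}\label{best}

Using the first inequality of Lemma~\ref{gron} instead of the second shows that the fractional Ornstein--Uhlenbeck process is the worst case. We have not seen this refinement elsewhere. Nothing above depends on it.

\begin{proposition}
In Theorem~\ref{thm1}\textup{(a)} one may take $C=\|\sigma\|_\infty^2\,v$, where
\[
v=H(2H-1)\int_0^T\!\!\int_0^Te^{\lambda(s+t)}|s-t|^{2H-2}\dd s\dd t .
\]
This constant is optimal when $d=m=1$, $b(y)=\lambda y$ and $\sigma$ is constant. If $\lambda<0$, then $v\le H\,\Gamma(2H)\,|\lambda|^{-2H}$ for every $T$.
\end{proposition}

\begin{proof}
Let $z=\Phi_n(a)-\Phi_n(a')$ and $t\in J_j$. Lemma~\ref{gron} gives $|z_t|\le\langle w,Q^{1/2}(a-a')\rangle$, where
\[
w_k=\frac1\delta\int_{J_k\cap[0,t]}e^{\lambda(t-s)}\sigma(s)^*\theta_s\dd s .
\]
We have $w_k=0$ for $k>j$, and $|w_k|\le\|\sigma\|_\infty e^{|\lambda|\delta}e^{\lambda t_{j-k}}$ for $k\le j$. The entries $Q_{kl}$ are nonnegative and depend only on $|k-l|$. The Cauchy--Schwarz inequality and a reversal of the indices $1,\dots,j$ therefore give
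\[
|z_t|^2\le|a-a'|^2\sum_{k,l\le j}Q_{kl}|w_k||w_l|\le\|\sigma\|_\infty^2\,v_n\,|a-a'|^2,
\qquad v_n=e^{2|\lambda|\delta}\sum_{k,l\le n}Q_{kl}\,e^{\lambda(t_{k-1}+t_{l-1})}.
\]
Since $Q_{kl}=H(2H-1)\int_{J_k}\int_{J_l}|s-t|^{2H-2}\dd s\dd t$, we have $v_n\to v$. Lemma~\ref{gauss} gives $T_2(C)$ for every $C>\|\sigma\|_\infty^2v$, and hence for this value too.

In the linear case $X_T$ is Gaussian with variance $\sigma^2v$. Taking $f(y)=y_T$ and $r\to\infty$ in \eqref{tail} forces $C\ge\sigma^2v$. Finally, for $\lambda<0$,
\[
v\le2H(2H-1)\int_0^\infty e^{2\lambda s}\dd s\int_0^\infty e^{\lambda u}u^{2H-2}\dd u=H\,\Gamma(2H)\,|\lambda|^{-2H}.\qedhere
\]
\end{proof}

\section*{Appendix: the Gaussian lemma}

The argument below is that of Maurey \cite{Mau} and Bobkov and Ledoux \cite{BoLe}, in the dual form of Bobkov and G\"otze \cite{BG}. It uses two classical facts.
\begin{itemize}
\item \emph{The Pr\'ekopa--Leindler inequality} (see \cite[(1.1)]{BoLe}). Let $p,q>0$ with $p+q=1$, and let $h,h_1,h_2\ge0$ be measurable on $\R^N$. If $h(pa+qa')\ge h_1(a)^ph_2(a')^q$ for all $a,a'$, then $\int h\ge(\int h_1)^p(\int h_2)^q$.
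\item \emph{Kantorovich duality} \cite[Theorem~5.10]{Vil}. For a continuous cost $c\ge0$ on a Polish space, the infimum of $\int c\dd\pi$ over couplings of $\nu$ and $\mu$ equals the supremum of $\int g\dd\nu-\int f\dd\mu$ over bounded continuous $f,g$ with $g(y)-f(z)\le c(y,z)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{gauss}]
We may assume $C>0$. Let $f,g$ be bounded and continuous on $(\cC,d_\infty)$, with $g(y)-f(z)\le\rho(y,z)^2/(2C)$. Then $g(\Phi_n(a))-f(\Phi_n(a'))\le|a-a'|^2/2$. For $p,q>0$ with $p+q=1$, the standard Gaussian density $\phi$ thus satisfies
\[
\phi(pa+qa')=\phi(a)^p\phi(a')^qe^{pq|a-a'|^2/2}
\ge\bigl(e^{qg(\Phi_n(a))}\phi(a)\bigr)^p\bigl(e^{-pf(\Phi_n(a'))}\phi(a')\bigr)^q .
\]
Apply the Pr\'ekopa--Leindler inequality, let $n\to\infty$, and use Jensen's inequality:
\[
\frac1q\log\int e^{qg}\dd\mu\le-\frac1p\log\int e^{-pf}\dd\mu\le\int f\dd\mu .
\]
Letting $q\uparrow1$ gives $\log\int e^g\dd\mu\le\int f\dd\mu$. If $\mathbf H(\nu|\mu)<\infty$, Jensen's inequality under $\nu$ now yields
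\[
\int g\dd\nu-\mathbf H(\nu|\mu)=\int\log\frac{e^g}{\mathrm d\nu/\mathrm d\mu}\dd\nu\le\log\int e^g\dd\mu\le\int f\dd\mu .
\]
By Kantorovich duality, the supremum over $f$ and $g$ gives $W_2(\mu,\nu)^2/(2C)\le\mathbf H(\nu|\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} D. Bartl and L. Tangpi, Functional inequalities for forward and backward diffusions, \emph{Electron. J. Probab.} \textbf{25} (2020); arXiv:1910.00504.

\bibitem{BL} E. Bayraktar and F. R. Lim, Adapted transport inequalities in continuous time, arXiv:2611.21815 (2026).

\bibitem{BG} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} \textbf{163} (1999), 1--28.

\bibitem{BoLe} S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1028--1052.

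\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, \emph{Ann. Probab.} \textbf{32} (2004), 2702--2732.

\bibitem{FWW} S. Fang, F.-Y. Wang and B. Wu, Transportation cost inequality on path spaces with uniform distance, arXiv:0712.3139 (2007).

\bibitem{FU} D. Feyel and A. S. \"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, \emph{Probab. Theory Related Fields} \textbf{128} (2004), 347--385.

\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} \textbf{1} (1991), 188--197.

\bibitem{Rie} S. Riedel, Transportation-cost inequalities for diffusions driven by Gaussian processes, \emph{Electron. J. Probab.} \textbf{22} (2017); arXiv:1403.2585.

\bibitem{Sau} B. Saussereau, Transportation inequalities for stochastic differential equations driven by a fractional Brownian motion, \emph{Bernoulli} \textbf{18} (2012), 1--23; arXiv:1202.6558.

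\bibitem{Tal} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} \textbf{6} (1996), 587--600.

\bibitem{Var} M. Varvenne, Concentration inequalities for stochastic differential equations with additive fractional noise, \emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1901.03502.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{WZ} E. Wong and M. Zakai, On the convergence of ordinary integrals to stochastic integrals, \emph{Ann. Math. Statist.} \textbf{36} (1965), 1560--1564.

\bibitem{Young} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
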